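\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.2ex}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{spt}
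\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the dimensional estimates]{A short proof of the dimensional estimates for PDE-constrained measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arroyo-Rabasa, De~Philippis, Hirsch and Rindler on the polar of an $\A$-free measure on sets of vanishing integral-geometric measure. It covers constant-coefficient operators of every order, with no rank condition, and so includes the De~Philippis--Rindler theorem. The equation is tested with an explicit function, which is estimated by Parseval's identity, a mean value formula and Vitali's covering lemma. No blow-up, compactness argument or weak-type bound for singular integrals is needed.
\end{abstract}

\maketitle

\section{Introduction}

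Consider a differential operator of order $k$ on $\R^d$ and its principal symbol,
\[
  \A=\sum_{|\alpha|\le k}A_\alpha\partial^\alpha,
  \qquad
  \bA^k(\xi)=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,
\]
with constant coefficients $A_\alpha\in\R^{n\times m}$. Given an open set $U\subset\R^d$, we call a Radon measure $\mu\in\M(U;\R^m)$ \emph{$\A$-free} when $\A\mu=0$ as a distribution on $U$. Throughout, we write
\[
  \mu=f\,|\mu|,
\]
where the \emph{polar} $f=\mathrm{d}\mu/\mathrm{d}|\mu|$ is a Borel map with $|f|=1$.

\textsc{De~Philippis \& Rindler} found that the equation restricts the values of $f$ on the singular part $|\mu|^s$ of $|\mu|$:

\begin{theorem}[{\cite[Theorem~1.1]{DR}}]\label{t:DR}
If $\mu$ is $\A$-free, then for $|\mu|^s$-a.e.\ $x\in U$ the vector $f(x)$ belongs to the wave cone $\Lambda_\A:=\bigcup_{\xi\ne0}\ker\bA^k(\xi)$.
\end{theorem}

For $\A=\curl$ this is the rank-one theorem of \textsc{Alberti}~\cite{Alberti93}. On thinner sets the restriction is stronger, and is expressed by the following cones from~\cite{ADHR}.

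\begin{definition}[$\ell$-wave cone]
Let $1\le\ell\le d$, and denote by $\Gr(\ell,d)$ the set of $\ell$-dimensional subspaces of $\R^d$. A vector $\lambda\in\R^m$ is \emph{elliptic on} $V\in\Gr(\ell,d)$ if $\bA^k(\xi)\lambda\ne0$ for all $\xi\in V\setminus\{0\}$. The vectors that are elliptic on no such $V$ form the cone
\[
  \Lambda^\ell_\A:=\bigcap_{V\in\Gr(\ell,d)}\;\bigcup_{\xi\in V\setminus\{0\}}\ker\bA^k(\xi).
\]
\end{definition}

Thinness is measured by the integral-geometric measure
\[
  \I^\ell(E):=\int_{\Gr(\ell,d)}\int_V\HH^0\bigl(E\cap\p_V^{-1}(y)\bigr)\dd\HH^\ell(y)\dd\gamma_{\ell,d}(V).
\]
Here $\p_V$ is the orthogonal projection onto $V$, $\gamma_{\ell,d}$ is the rotation-invariant probability measure, and $\HH^\ell$ is normalized to agree with Lebesgue measure on $\ell$-planes. Thus a Borel set $E$ is $\I^\ell$-null exactly when $\HH^\ell(\p_V(E))=0$ for $\gamma_{\ell,d}$-a.e.\ $V$.

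The purpose of this note is to give a short proof of the main theorem of \textsc{Arroyo-Rabasa, De~Philippis, Hirsch \& Rindler}:

\begin{theorem}[{\cite[Theorem~1.3]{ADHR}}]\label{t:main}
Let $\mu\in\M(U;\R^m)$ be $\A$-free and let $1\le\ell\le d$. For every Borel set $E\subset U$ with $\I^\ell(E)=0$,
\[
  f(x)\in\Lambda^\ell_\A\qquad\text{for $|\mu|$-a.e.\ $x\in E$.}
\]
\end{theorem}

The case $\ell=d$ is Theorem~\ref{t:DR}. The statement in~\cite{ADHR} also allows $\ell=0$, but then $E$ is empty. Since $|f|=1$, and since $\HH^\ell$-null sets have $\HH^\ell$-null projections, the following is immediate.

\begin{corollary}[dimensional estimate, \cite{ADHR}]\label{c:dim}
If $\Lambda^\ell_\A=\{0\}$, then every $\A$-free measure satisfies $|\mu|\ll\I^\ell\ll\HH^\ell$.
\end{corollary}

The Besicovitch--Federer theorem turns this into a rectifiability statement. Let $\omega_\ell$ be the volume of the unit ball of $\R^\ell$, and set
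\[
  \theta^*_\ell(x):=\limsup_{r\downarrow0}\frac{|\mu|(B_r(x))}{\omega_\ell r^\ell},
  \qquad
  T^{x,r}(y):=\frac{y-x}{r}.
\]

\begin{theorem}[rectifiability, \cite{ADHR}]\label{t:rect}
Let $\mu$ be $\A$-free and $\Lambda^\ell_\A=\{0\}$. Then $\theta^*_\ell$ is finite $|\mu|$-almost everywhere, and
\[
  \mu\res\{\theta^*_\ell>0\}=\theta^*_\ell\,f\,\HH^\ell\res R
\]
for some $\ell$-rectifiable set $R$. At $\HH^\ell$-a.e.\ $x\in R$, with approximate tangent plane $T_xR$,
\begin{equation}\label{e:tangent}
  r^{-\ell}\,T^{x,r}_\#\mu\overset{*}{\rightharpoonup}\theta^*_\ell(x)f(x)\,\HH^\ell\res T_xR
  \qquad\text{as $r\downarrow0$,}
\end{equation}
and $\bA^k(\xi)f(x)=0$ for all $\xi\in(T_xR)^\perp$.
\end{theorem}

Let us recall how Theorem~\ref{t:main} has been proved so far. In~\cite{ADHR} one blows up at a point where the conclusion fails, projects the rescaled measures onto a plane, and controls the polars of the projections by disintegration. The contradiction comes from a strong compactness lemma adapted from~\cite{DR}. That lemma combines pseudo-differential calculus, the weak-$\Lrm^1$ bound for H\"ormander--Mihlin multipliers, and an equi-integrability argument based on positivity. Other proofs are known in special cases:
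\begin{itemize}
\item For $\A=\curl$ and $\ell=d$ there is the geometric proof of \textsc{Massaccesi \& Vittone}~\cite{MV}.
\item For $\ell=d$ and operators of constant rank, \textsc{Arroyo-Rabasa \& Aussedat}~\cite[Section~4]{AA} use a blow-up, an $\A$-quasiconvex integrand and the Fonseca--M\"uller projection.
\item For $\ell=d$ and $k=1$, \textsc{Gennaioli \& Rindler}~\cite{GR} deduce the result from their heat-flow solution of the Vanishing Mass Conjecture. That method gives quantitative bounds on lower-dimensional sets, again for $k=1$; see~\cite{DGPR}.
\item The special case behind the top-dimensional flat chain conjecture is proved by \textsc{Bouafia \& De~Pauw}~\cite[Section~4.4]{BDP} with maximal singular integrals.
\end{itemize}

The proof below treats all $\A$ and all $\ell$ at once, and uses none of these results. It consists in showing that
\begin{equation}\label{e:key}
  |\mu|(K)\le C\int_K|f-\lambda|^2\dd|\mu|,
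  \qquad C=C(\A,V,\lambda),
\end{equation}
whenever $\lambda$ is elliptic on $V$ and $K\subset U$ is compact with $\HH^\ell(\p_V(K))=0$. This forbids $f$ from staying close to $\lambda$ on $K$, unless $|\mu|(K)=0$.

To get~\eqref{e:key} we need a test function $\Phi$ with $\lambda\cdot\A^*\Phi\approx1$ on $K$, whose $k$-th derivatives are bounded in $\Lrm^2(|\mu|)$. Solving an elliptic equation gives such a bound only for Lebesgue measure. The main observation is that one can pass from Lebesgue measure to any other measure by taking the right-hand side to be \emph{constant on all the balls where that measure is large}. On these balls the derivatives of the solution satisfy a homogeneous elliptic equation. They are therefore controlled by their averages over larger balls, on which the measure is dominated by Lebesgue measure.

The ingredients are classical. The set of large averages is that of the Calder\'on--Zygmund decomposition~\cite{CZ}. A mean value inequality followed by Fubini's theorem is the usual proof of Carleson embeddings for Bergman spaces, see~\cite{Hastings,Luecking}. Our test function is a weak relative of those in the Lusin-type theorems of \textsc{Alberti}~\cite{Alberti91} and \textsc{De~Masi \& Marchese}~\cite{DM1,DM2}, which prescribe a gradient or a divergence with uniform bounds; in~\cite{DM1} they are also used by duality. The reduction to a plane on which $\lambda$ is elliptic and $E$ has null projection comes from~\cite{ADHR}, as does the deduction of Theorem~\ref{t:rect}. What we believe to be new is the construction in Lemma~\ref{l:test} and the resulting direct proof of~\eqref{e:key}.

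\section{Proofs}

If $k=0$, the equation says that $f\in\ker A_0=\Lambda^\ell_\A$ holds $|\mu|$-almost everywhere. So we assume $k\ge1$.

The first lemma is the textbook parametrix construction (compare~\cite[Section~7.1]{Hormander}), stated as a mean value formula. We write $\rho_r:=r^{-\ell}\rho(\cdot/r)$.

\begin{lemma}\label{l:mean}
Let $P$ be a real homogeneous polynomial of degree $2k$ on $\R^\ell$ that vanishes only at the origin. There is $\rho\in\Crm^\infty_c(B_1)$ with $\int\rho=1$ such that, whenever $w\in\Lrm^1_{\mathrm{loc}}(\R^\ell)$ satisfies $P(\partial)w=0$ in $B_r(x)$,
\[
  (\rho_s*w)(x)=(\rho_r*w)(x)\qquad\text{for all $0<s\le r$.}
\]
\end{lemma}

\begin{proof}
Take an even real function $\eta\in\Crm^\infty_c(B_1)$ equal to $1$ near the origin. Let $G$ be the real tempered distribution with Fourier transform
\[
  \widehat G(\xi)=\frac{1-\eta(\xi)}{P(2\pi i\xi)}.
\]
Then $\delta_0-P(\partial)G$ is smooth, as its Fourier transform is $\eta$. Since $\Delta^j\widehat G=O(|\xi|^{-2k-2j})$ at infinity, $|x|^{2j}G$ has any prescribed number of continuous derivatives once $j$ is large. So $G$ is smooth away from the origin. Consequently
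\[
  \rho:=\delta_0-P(\partial)(\eta G)
\]
belongs to $\Crm^\infty_c(B_1)$ and has integral $1$.

By scaling, $\delta_0-\rho_s=P(\partial)F_s$ for a distribution $F_s$ with compact support in $B_s$. Hence $w-\rho_s*w=F_s*P(\partial)w$ vanishes near $x$ for every $s\le r$. The continuous functions $\rho_s*w$ and $\rho_r*w$ thus agree near $x$.
\end{proof}

The next lemma is the core of the proof. We work on the flat torus $\T^\ell=\R^\ell/\Z^\ell$ and denote Lebesgue measure by $|\cdot|$. Functions on $\T^\ell$ are identified with periodic functions on $\R^\ell$. A ball $B_r(x)\subset\T^\ell$ has measure at most $\omega_\ell r^\ell$, and is a copy of a Euclidean ball if $r\le1/4$.

\begin{lemma}\label{l:test}
Let $b(\xi)=\sum_{|\beta|=k}b_\beta\xi^\beta$, with $b_\beta\in\R^n$, satisfy $b(\xi)\ne0$ for all $\xi\in\R^\ell\setminus\{0\}$. There is a constant $C=C(b)$ with the following property. For every Borel probability measure $\sigma$ on $\T^\ell$ and every compact set $N\subset\T^\ell$ with $|N|=0$, there is $\phi\in\Crm^\infty(\T^\ell;\R^n)$ such that
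\[
  b(\partial)\cdot\phi:=\sum_{|\beta|=k}b_\beta\cdot\partial^\beta\phi=1\quad\text{on $N$},
  \qquad
  \sum_{|\beta|\le k}\int|\partial^\beta\phi|^2\dd\sigma\le C.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the set where $\sigma$ is large.}
Put $M:=21^\ell$, and call an open ball $B_r(x)$ \emph{heavy} if $\sigma(B_r(x))>Mr^\ell$. By Vitali's covering lemma there are disjoint heavy balls $B_{r_j}(x_j)$ whose fivefold dilates cover all heavy balls. So the union of the heavy balls has measure at most
\[
  \omega_\ell5^\ell\sum_jr_j^\ell\le\frac{\omega_\ell5^\ell}{M}<|B_{1/4}|.
\]
Adding a small neighbourhood of $N$, we obtain an open set $O$ that contains $N$ and all heavy balls, with $|O|<|B_{1/4}|\le1/2$. The function $D(x):=\dist(x,\T^\ell\setminus O)$ then satisfies $D\le1/4$, and
\begin{equation}\label{e:light}
  \sigma(B_r(x))\le Mr^\ell\qquad\text{whenever $r>D(x)$,}
\end{equation}
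because such a ball is not contained in $O$.

\smallskip
\emph{Step 2: the test function.}
The function
\[
  h:=\frac{\one_O-|O|}{1-|O|}
\]
has mean zero, equals $1$ on $O$, and satisfies $|h|\le1$. Define $v\colon\T^\ell\to\R^n$ by its Fourier coefficients,
\[
  \widehat v(0):=0,\qquad
  \widehat v(\xi):=\frac{\widehat h(\xi)}{(2\pi i)^k}\,\frac{b(\xi)}{|b(\xi)|^2}
  \quad\text{for $\xi\in\Z^\ell\setminus\{0\}$.}
\]
Since $|b(\xi)|\ge c|\xi|^k$, Parseval's identity gives
\begin{equation}\label{e:parseval}
  \int_{\T^\ell}|\partial^\beta v|^2\dd y\le C\qquad\text{for $|\beta|\le k$.}
\end{equation}
With $P(\xi):=|b(\xi)|^2$, comparing Fourier coefficients shows that
\[
  b(\partial)\cdot v=h,\qquad P(\partial)v=b(\partial)h.
\]
As $h$ is constant on $O$ and $k\ge1$, it follows that $P(\partial)v=0$ in $O$.

Let $\rho$ be the kernel of Lemma~\ref{l:mean} for this $P$. Choose $0<\eps\le1/4$ with $\eps\le D$ on $N$, and set
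\[
  \phi:=\rho_\eps*v.
\]
Then $b(\partial)\cdot\phi=\rho_\eps*h=1$ on $N$.

\smallskip
\emph{Step 3: the estimate.}
Fix $|\beta|\le k$ and let $w:=\partial^\beta v$, so that $P(\partial)w=0$ in $O$. Put
\[
  r(x):=\max\{\eps,D(x)/2\}\le1/4.
\]
For every $x$,
\[
  \partial^\beta\phi(x)=(\rho_\eps*w)(x)=(\rho_{r(x)}*w)(x).
\]
This is trivial if $r(x)=\eps$. Otherwise $B_{r(x)}(x)\subset O$, and it is Lemma~\ref{l:mean}. By the Cauchy--Schwarz inequality,
\[
  |\partial^\beta\phi(x)|^2\le\frac{C}{r(x)^\ell}\int_{B_{r(x)}(x)}|w(y)|^2\dd y.
\]
The function $r$ is $\frac12$-Lipschitz, so $y\in B_{r(x)}(x)$ implies $r(y)/2<r(x)<2r(y)$. Integrating with respect to $\sigma$ and using Fubini's theorem, we get
\[
  \int|\partial^\beta\phi|^2\dd\sigma
  \le C\int_{\T^\ell}\frac{\sigma(B_{3r(y)}(y))}{r(y)^\ell}\,|w(y)|^2\dd y.
\]
Since $3r(y)>D(y)$, the quotient is at most $3^\ell M$ by~\eqref{e:light}. Now~\eqref{e:parseval} gives the claim.
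\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: proof of~\eqref{e:key}.}
Let $\lambda$ be elliptic on $V$, and let $K\subset U$ be compact with $\HH^\ell(\p_V(K))=0$. We may assume that $|\mu|(K)>0$ and choose coordinates in which $V=\R^\ell\times\{0\}$. Lemma~\ref{l:test} then applies to
\[
  b(\xi):=\bA^k(\xi,0)\lambda=\sum_{|\beta|=k}A_{(\beta,0)}\lambda\,\xi^\beta,\qquad\xi\in\R^\ell.
\]
Below, $C$ depends only on $\A$, $V$ and $\lambda$.

Take $\chi\in\Crm^\infty_c(U;[0,1])$ with $\chi=1$ on $K$, and put $S:=\spt\chi$. For $L\ge1$ define
\[
  q\colon\R^d\to\T^\ell,\qquad q(x):=(Lx_1,\dots,Lx_\ell)\bmod\Z^\ell.
\]
The set $N:=q(K)$ is compact and Lebesgue-null. Let $\phi$ be given by Lemma~\ref{l:test} for this set and for $\sigma:=q_\#(|\mu|\res S)/|\mu|(S)$. Define
\[
  g:=\sum_{|\beta|=k}A_{(\beta,0)}^T(\partial^\beta\phi)\circ q,
  \qquad
  H:=\sum_{|\beta|\le k}|\partial^\beta\phi|\circ q.
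\]
Then $|g|\le CH$, and the two conclusions of the lemma give
\begin{equation}\label{e:gH}
  \lambda\cdot g=1\quad\text{on $K$},
  \qquad
  \int_SH^2\dd|\mu|\le C|\mu|(S).
\end{equation}

We test the equation with $\Phi:=(-L)^{-k}\chi\,(\phi\circ q)\in\Crm^\infty_c(U;\R^n)$. By the Leibniz rule,
\[
  \A^*\Phi:=\sum_{|\alpha|\le k}(-1)^{|\alpha|}A_\alpha^T\partial^\alpha\Phi=\chi g+e,
  \qquad
  |e|\le\frac{C_\chi}{L}\,H\,\one_S,
\]
where $C_\chi$ may depend on $\chi$ but not on $L$. Indeed, $\chi g$ collects the terms in which $k$ derivatives fall on $\phi\circ q$, and in all other terms at most $k-1$ do. Since $\int\A^*\Phi\cdot f\dd|\mu|=0$, we obtain from~\eqref{e:gH} and the Cauchy--Schwarz inequality that
\begin{align*}
  |\mu|(K)
  &=\int_S(\one_K\lambda-\chi f)\cdot g\dd|\mu|-\int_Se\cdot f\dd|\mu|\\
  &\le C|\mu|(S)^{1/2}\biggl(\int_K|f-\lambda|^2\dd|\mu|+|\mu|(S\setminus K)\biggr)^{1/2}
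     +\frac{CC_\chi}{L}\,|\mu|(S).
\end{align*}
The function $\phi$ no longer appears. Let $L\to\infty$, and then let $S$ shrink to $K$, so that $|\mu|(S\setminus K)\to0$. Dividing by $|\mu|(K)^{1/2}$ and squaring gives~\eqref{e:key}.

\smallskip
\emph{Step 2: conclusion.}
Let $\lambda\in\R^m\setminus\Lambda^\ell_\A$. The planes on which $\lambda$ is elliptic form a non-empty open subset of $\Gr(\ell,d)$, which has positive $\gamma_{\ell,d}$-measure. As $\I^\ell(E)=0$, one such plane $V$ satisfies $\HH^\ell(\p_V(E))=0$. With $C$ the constant in~\eqref{e:key}, let $W_\lambda\subset\R^m$ be the open ball with centre $\lambda$ and radius $(2C)^{-1/2}$.

By~\eqref{e:key}, every compact set $K\subset E\cap f^{-1}(W_\lambda)$ satisfies $|\mu|(K)\le|\mu|(K)/2$, and is therefore $|\mu|$-null. By inner regularity, $|\mu|(E\cap f^{-1}(W_\lambda))=0$. Countably many of the balls $W_\lambda$ cover $\R^m\setminus\Lambda^\ell_\A$, so the theorem follows.
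\end{proof}

For completeness we add the deduction of rectifiability, which is the one in~\cite{ADHR}.

\begin{proof}[Proof of Theorem~\ref{t:rect}]
By~\cite[Theorem~2.56]{AFP}, for a Borel set $B\subset U$ and $0<t<\infty$ one has $|\mu|(B)\ge t\HH^\ell(B)$ if $\theta^*_\ell\ge t$ on $B$, and $|\mu|(B)\le2^\ell t\HH^\ell(B)$ if $\theta^*_\ell\le t$ on $B$. Hence $\{\theta^*_\ell=\infty\}$ is $\HH^\ell$-null, and so $|\mu|$-null by Corollary~\ref{c:dim}. Moreover, on $\{0<\theta^*_\ell<\infty\}$ the measure $\HH^\ell$ is $\sigma$-finite and has the same null sets as $|\mu|$.

Split this last set into an $\ell$-rectifiable Borel set $R$ and a purely unrectifiable one $Z$. The Besicovitch--Federer theorem~\cite[Chapter~18]{Mattila} states that purely unrectifiable Borel sets of finite $\HH^\ell$-measure are $\I^\ell$-null. So $|\mu|(Z)=0$ by Corollary~\ref{c:dim}, and
\[
  \mu\res\{\theta^*_\ell>0\}=\vartheta f\,\HH^\ell\res R
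\]
for a positive Borel function $\vartheta$.

At $\HH^\ell$-a.e.\ $x\in R$, this rectifiable measure blows up to $\vartheta(x)f(x)\,\HH^\ell\res T_xR$, and its total variation has $\ell$-density $\vartheta(x)$~\cite[Theorem~2.83]{AFP}. The measure $|\mu|\res(U\setminus R)$ has $\ell$-density zero at $\HH^\ell$-a.e.\ $x\in R$, by the first density estimate applied to it. This gives $\vartheta=\theta^*_\ell$ and~\eqref{e:tangent}.

Finally, the measures on the left of~\eqref{e:tangent} are annihilated by $\sum_\alpha r^{k-|\alpha|}A_\alpha\partial^\alpha$, so their limit is annihilated by the principal part of $\A$. The Fourier transform of $\HH^\ell\res T_xR$ is $\HH^{d-\ell}\res(T_xR)^\perp$. Therefore $\bA^k(\xi)f(x)=0$ for all $\xi\in(T_xR)^\perp$.
\end{proof}

\section{Applications}

We recall from~\cite{DR,ADHR} the two main families of examples, to which the proof above now gives a short route.

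\subsection{Gradients and symmetrized gradients}
Let $d\ge2$. The derivative $Du$ of a $\mathrm{BV}$-map is $\curl$-free, and the symmetrized derivative $Eu$ of a $\mathrm{BD}$-map is $\curl\curl$-free. At $\xi\ne0$, the kernels of the two symbols consist of the matrices $a\otimes\xi$ and $a\otimes\xi+\xi\otimes a$, respectively. Theorem~\ref{t:main} with $\ell=d$ shows that the polars of the singular parts have these forms.

A non-zero matrix lies in these kernels for at most two lines $\R\xi$, and some hyperplane contains neither line. So the $(d-1)$-wave cone is $\{0\}$ in both cases. It follows that $|Du|$ and $|Eu|$ vanish on $\I^{d-1}$-null sets, and are rectifiable where their upper $(d-1)$-density is positive.

\subsection{Measures with bounded divergence}
Let $\boldsymbol\mu\in\M(U;\R^{n\times d})$ have row-wise divergence $\tau\in\M(U;\R^n)$, and suppose that its polar has rank at least $\ell$ at $|\boldsymbol\mu|$-almost every point. The pair $(\boldsymbol\mu,\tau)$ is free for the operator $(X,t)\mapsto\Div X-t$. A vector $(X,t)$ is elliptic on $V$ exactly when $X$ is injective on $V$, so the $\ell$-wave cone is $\{(X,t):\operatorname{rank}X<\ell\}$.

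At $|\boldsymbol\mu|$-almost every point, the first component of the polar of the pair is a positive multiple of the polar of $\boldsymbol\mu$. Theorem~\ref{t:main} therefore gives $|\boldsymbol\mu|\ll\I^\ell$. As in the proof of Theorem~\ref{t:rect}, $\boldsymbol\mu$ is then rectifiable where its upper $\ell$-density is positive. The consequences for varifolds and defect measures are discussed in~\cite[Section~3.3]{ADHR}.

\end{document}
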